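# A short proof of Gaussian fluctuations for Schensted row insertion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marciniak and Śniady proved that inserting a fixed number into a large random tableau creates a box whose position is asymptotically Gaussian. We give a short, self-contained proof under a weaker hypothesis. It rests on one cancellation of residues, which yields a two-sided bound on a moment generating function. As by-products, we remove a hypothesis from their second version of the theorem and prove their conjecture for Plancherel tableaux.

## 1. The theorem and previous work

### Notation

The *content* of a box is its column number minus its row number. For a Young diagram $\lambda$, let $x_0<r_1<x_1<\dots<r_d<x_d$ be the contents of the addable boxes ($x_i$) and the removable boxes ($r_i$). Kerov's *transition measure* is the probability measure $\mu_\lambda$ given by
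$$
G_\lambda(\zeta)=\frac{\prod_i(\zeta-r_i)}{\prod_i(\zeta-x_i)}=\sum_x\frac{\mu_\lambda(x)}{\zeta-x}.
$$

A *continual diagram* is a 1-Lipschitz function $\omega$ with $\omega(x)=|x|$ for large $|x|$. Its transition measure $\mu_\omega$ is the probability measure with Cauchy transform
$$
G_\omega(\zeta)=\int\frac{d\mu_\omega(x)}{\zeta-x}=\frac1\zeta\exp\Big(-\frac12\int\frac{(\omega(x)-|x|)'}{\zeta-x}\,dx\Big),\qquad \operatorname{Im}\zeta>0; \tag{1}
$$
see [8]. Write $K_\omega(u)=\mu_\omega((-\infty,u])$. The profile $\omega_\lambda$ of $\lambda$ has slopes $\pm1$, local minima at the $x_i$ and local maxima at the $r_i$. Its transition measure is $\mu_\lambda$.

Tableaux of shape $\lambda$ with entries in $[0,1]$ are called *Poissonized*. They form a polytope $\mathcal T^\lambda$ of volume $v_\lambda=\dim\lambda/|\lambda|!$, where $\dim\lambda$ counts standard tableaux. Let $U(T,z)$ be the content of the box created by the row insertion $T\leftarrow z$.

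Throughout, $\lambda^{(n)}$ are random Young diagrams, not necessarily with $n$ boxes. Given $\lambda^{(n)}$, the tableau $T_n$ is uniform on $\mathcal T^{\lambda^{(n)}}$. Put
$$
\omega_n(x)=n^{-1/2}\omega_{\lambda^{(n)}}(\sqrt n\,x),\qquad \mu_n=\mu_{\omega_n},\qquad K_n=K_{\omega_n}.
$$
The index $n$ may run through any infinite set of positive integers.

**Theorem 1.** *Let $\Omega$ be a continual diagram and let $a<u_0<b$. Assume that*

- *(i) $n^{1/4}\log n\,\|\omega_n-\Omega\|_\infty\to0$ in probability;*
- *(ii) on $[a,b]$, the measure $\mu_\Omega$ has a continuous, strictly positive density $f$;*
- *(iii) on $[a,b]$, the function $\Omega$ is $\kappa$-Lipschitz for some $\kappa<1$.*

*Put*
$$
z_0=K_\Omega(u_0),\qquad f_0=f(u_0),\qquad \mathcal E_0=\iint_{x\le u_0<y}\frac{d\mu_\Omega(x)\,d\mu_\Omega(y)}{y-x}.
$$
*Then $0<\mathcal E_0<\infty$ and*
$$
\frac{U(T_n,z_0)-\sqrt n\,u_0}{n^{1/4}}\ \Longrightarrow\ N\big(0,\mathcal E_0/f_0^2\big). \tag{2}
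$$

This contains the main theorem of Marciniak and Śniady [10, Theorem 4.3], which assumes (i) for a metric $d_{XY}$ in place of the uniform norm. Indeed, by the definition of $d_{XY}$, each point on the graph of $\omega$ can be moved onto the graph of $\Omega$ by a vector $(-s,s)$ with $|s|\le d_{XY}(\omega,\Omega)$. Since $\Omega$ is 1-Lipschitz, $\|\omega-\Omega\|_\infty\le2d_{XY}(\omega,\Omega)$.

### Previous work

Romik and Śniady [12] proved the law of large numbers for Plancherel tableaux. The only earlier proof of (2) that I know is spread over three papers.

1. In [11], all cumulants of an insertion threshold are computed as sums over non-crossing alternating trees.
2. In [13], $K_\omega-K_\Omega$ is bounded in terms of $d_{XY}$, using a monotonicity principle and a construction of extremal diagrams.
3. In [10], these results are combined. That argument evaluates the threshold at a randomized point, splits two singular integrals into several regions each, and uses a conditional method of moments.

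### What is new

Sections 2–4 replace these three parts and use no result from those papers.

1. Proposition 2 bounds the moment generating function of the threshold directly. No cumulant formula is needed.
2. Lemma 4 reads Śniady's estimate off formula (1), and needs only the uniform norm.
3. The maximal inequality supplies one good evaluation point, at which both singular integrals are controlled by a single tail bound.

Section 5 is not needed for Theorem 1. It proves the second version of the theorem [10, Theorem 5.1] without its hypothesis (B3). It also proves the Plancherel case, left open as [10, Conjecture 1.5].

The threshold, and the idea of finding its moments by inserting monotone sequences, come from [10, 11]. The residue cancellation is a loop equation in the style of Nekrasov, Borodin–Gorin–Guionnet [3] and especially Gorin–Huang [6]. We prove the version we need.

### Classical facts used

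Besides (1) and textbook analysis, the proof of Theorem 1 uses two facts.

**Row bumping** [5, §1.1]. An insertion can be reversed from its new box, and any removable box can be used for this. Suppose $z$ and then $z'$ are inserted. If $z>z'$, the second new box lies in a strictly later row and a weakly earlier column than the first. If $z\le z'$, it lies in a strictly later column and a weakly earlier row.

**Kerov's form of the hook formula** [8]. If $\nu$ is obtained from $\lambda$ by adding a box of content $c$, then
$$
\frac{v_\nu}{v_\lambda}=\operatorname*{Res}_{\zeta=c}G_\lambda(\zeta),\qquad 
G_\nu(\zeta)=G_\lambda(\zeta)\,\frac{(\zeta-c)^2}{(\zeta-c)^2-1}. \tag{3}
$$

## 2. The threshold

Fix $\lambda$ and $u\in\mathbb R\setminus\mathbb Z$. Write $\mu=\mu_\lambda$ and $G=G_\lambda$, and let $T$ be uniform on $\mathcal T^\lambda$.

The function $z\mapsto U(T,z)$ is nondecreasing, because in each row a larger letter either stops or bumps a weakly larger entry. Define the *threshold* $F$ as the length of the interval $\{z\in[0,1]:U(T,z)<u\}$. Then
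$$
\{z<F\}\subset\{U(T,z)<u\}\subset\{z\le F\}. \tag{4}
$$
Put
$$
K=\sum_{x<u}\mu(x),\qquad V=\sum_{x<u<y}\frac{\mu(x)\mu(y)}{y-x+1},\qquad g=\sum_x\frac{\mu(x)}{|x-u|+1}.
$$

**Proposition 2.** *For every real $t$, the function $\psi(t)=\log\mathbb E\,e^{t(F-K)}$ satisfies*
$$
\big|\psi(t)-\tfrac12Vt^2\big|\le g\,|t|\,\psi(t).
$$

**Proof.** *Step 1: a sum over strips.* Call a finite set $S$ of boxes outside $\lambda$ a *strip* if $\lambda\cup S$ is a Young diagram, no two boxes of $S$ share a row, and all their contents are less than $u$. Put $w(S)=v_{\lambda\cup S}/v_\lambda$.

Insert independent uniform letters $Z_1,\dots,Z_k\in[0,1]$ into $T$. Up to null sets, insertion is a bijection from $\mathcal T^\lambda\times[0,1]^k$ onto a disjoint union of polytopes $\mathcal T^\nu$, one for each way of adding $k$ boxes successively to $\lambda$. It is piecewise a permutation of coordinates, so it preserves volume. Hence a prescribed sequence of new boxes with final shape $\nu$ has probability $v_\nu/v_\lambda$.

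The event $F>Z_1>\dots>Z_k$ has probability $\mathbb EF^k/k!$. By (4) and row bumping, it agrees almost surely with the event that the new boxes form a strip and appear in order of decreasing content. Therefore $\mathbb EF^k/k!=\sum_{|S|=k}w(S)$, and
$$
M(t):=\mathbb E\,e^{tF}=\sum_S t^{|S|}w(S). \tag{5}
$$

Apply the same argument to $F<Z_1<\dots<Z_k$. It shows that $\mathbb E\,e^{t(1-F)}$ is the sum (5) for the transposed diagram and the point $-u$. Transposition replaces $K$ by $1-K$ and preserves $V$ and $g$. So it suffices to treat $t>0$.

*Step 2: cancellation of residues.* The boxes of a strip have distinct contents, and we identify $S$ with its set of contents. Define
$$
B_S(\zeta)=\prod_{c\in S}\Big(1-\frac1{\zeta-c}\Big)=1-\sum_{c\in S}\frac{B_{S\setminus\{c\}}(c)}{\zeta-c}. \tag{6}
$$
The product makes sense for any finite set of integers, and the second expression is its partial fraction expansion. The coefficients $B_{S\setminus\{c\}}(c)$ are **nonnegative**, since $1-1/j\ge0$ for every nonzero integer $j$. Expanding at infinity shows that they sum to $|S|$. Iterating (3) gives
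$$
G_{\lambda\cup S}(\zeta)\,B_S(\zeta)=G(\zeta)\,B_S(\zeta+1). \tag{7}
$$

We claim that for every $k\ge0$, with sums over strips,
$$
\sum_{|S'|=k+1}w(S')\big(1-B_{S'}(\zeta)\big)
=\sum_{|S|=k}w(S)\Big[G(\zeta)B_S(\zeta+1)-\sum_{y>u}\frac{\mu(y)B_S(y+1)}{\zeta-y}\Big]. \tag{8}
$$
Both sides are rational, vanish at infinity, and have no poles to the right of $u$. It remains to compare their poles to the left of $u$.

A strip consists of one column of boxes, possibly empty, at each addable corner of $\lambda$. Explicitly, $S=\bigcup_i\{s_i+1,\dots,x_i\}$ for integers $r_i\le s_i\le x_i$, where $r_0=-\infty$, and $s_i=x_i$ whenever $x_i>u$. The products telescope:
$$
B_S(\zeta)=\prod_i\frac{\zeta-x_i-1}{\zeta-s_i-1},\qquad G(\zeta)B_S(\zeta+1)=\frac{\prod_i(\zeta-r_i)}{\prod_i(\zeta-s_i)}.
$$
The $s_i$ are distinct, so all poles are simple. The first function has a pole at $c$ only if deleting $c$ from $S$ leaves a strip. The second has a pole at $c<u$ only if adding $c$ to $S$ gives a strip.

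Thus on both sides of (8), the residue at $c<u$ is a sum over pairs of strips $S$ and $S'=S\sqcup\{c\}$. For each such pair, (6), (3) and (7) give in turn
$$
\begin{aligned}
w(S')\operatorname*{Res}_{\zeta=c}\big(1-B_{S'}(\zeta)\big)&=w(S')B_S(c)\\
&=w(S)B_S(c)\operatorname*{Res}_{\zeta=c}G_{\lambda\cup S}(\zeta)\\
&=w(S)\operatorname*{Res}_{\zeta=c}\,G(\zeta)B_S(\zeta+1).
\end{aligned}
$$
This proves (8).

*Step 3: positivity.* Fix $t>0$. For real $\zeta\ge u+1$, put
$$
L(\zeta)=\sum_{x<u}\frac{\mu(x)}{\zeta-x},\qquad h(\zeta)=\frac1{M(t)}\sum_St^{|S|}w(S)\big(1-B_S(\zeta)\big).
$$
The series converges because $0\le B_S\le1$ in this range. By (5) and (6),
$$
h(\zeta)=\sum_{c<u}\frac{\rho(c)}{\zeta-c},\qquad\text{where }\ \rho(c)\ge0\ \text{ and }\ \sum_c\rho(c)=\frac{tM'(t)}{M(t)}.
$$
Multiply (8) by $t^{k+1}/M(t)$ and sum over $k$. Since $G(\zeta)=L(\zeta)+\sum_{y>u}\mu(y)/(\zeta-y)$, we obtain
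$$
h(\zeta)=tL(\zeta)-tL(\zeta)h(\zeta+1)+tR(\zeta), \tag{9}
$$
where
$$
R(\zeta)=\sum_{y>u}\mu(y)\,\frac{h(y+1)-h(\zeta+1)}{\zeta-y}=\sum_{c<u<y}\frac{\mu(y)\rho(c)}{(y+1-c)(\zeta+1-c)}.
$$
With the last expression for $R$, equation (9) holds by continuity also when $\zeta$ is an atom of $\mu$.

We use (9) twice. First, multiply it by $\zeta/t$ and let $\zeta\to\infty$. Dominated convergence gives
$$
\psi'(t)=\frac{M'(t)}{M(t)}-K=\sum_{y>u}\mu(y)\,h(y+1). \tag{10}
$$
Second, note that $L(\zeta)\le g$, that $h(\zeta+1)\le h(\zeta)$, and that $y+1-c\ge y-u+1$. Hence both $L(\zeta)h(\zeta+1)$ and $R(\zeta)$ lie in $[0,g\,h(\zeta)]$, and
$$
|h(\zeta)-tL(\zeta)|\le tg\,h(\zeta).
$$
Put $\zeta=y+1$, multiply by $\mu(y)$, and sum over $y>u$. By (10),
$$
|\psi'(t)-tV|\le tg\,\psi'(t).
$$
Since $\psi(0)=0$ and $\psi'\ge0$ on $(0,\infty)$, integration proves the proposition. ∎

We now rescale. Put
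$$
\mathcal E_n(u)=\iint_{x\le u<y}\frac{d\mu_n(x)\,d\mu_n(y)}{y-x+n^{-1/2}},\qquad g_n(u)=\int\frac{d\mu_n(x)}{|x-u|+n^{-1/2}}.
$$

**Corollary 3.** *Let the diagrams $\lambda^{(n)}$ be deterministic, and let $u_0\in\mathbb R$, $0<z_0<1$ and $f_0,\mathcal E_0>0$ be constants. Suppose that for each $q$ in a dense subset of $\mathbb R$ there are points $u_n\notin n^{-1/2}\mathbb Z$ with*
$$
n^{1/4}(u_n-u_0)\to q,\quad n^{1/4}(K_n(u_n)-z_0)\to f_0q,\quad \mathcal E_n(u_n)\to\mathcal E_0,\quad n^{-1/4}g_n(u_n)\to0. \tag{11}
$$
*Then (2) holds.*

**Proof.** Let $F_n$ be the threshold of $T_n$ at $\sqrt n\,u_n$. Its parameters are $K=K_n(u_n)$, $V=n^{-1/2}\mathcal E_n(u_n)$ and $g=n^{-1/2}g_n(u_n)$. Proposition 2 gives $\psi(sn^{1/4})\to\mathcal E_0s^2/2$ for every real $s$. By the continuity theorem for moment generating functions,
$$
n^{1/4}(F_n-z_0)\Longrightarrow N(f_0q,\mathcal E_0).
$$
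By (4), $\mathbb P\big(U(T_n,z_0)<\sqrt n\,u_n\big)\to\Phi(f_0q/\sqrt{\mathcal E_0})$, where $\Phi$ is the standard normal distribution function. This holds for a dense set of $q$, so (2) follows by monotonicity. ∎

## 3. From profiles to transition measures

**Lemma 4.** *Let $\Omega$ satisfy (ii) and (iii), and let $J\subset(a,b)$ be a compact interval. There is a constant $C$ such that, for every $\varepsilon>0$ and every continual diagram $\omega$ with $\|\omega-\Omega\|_\infty\le\varepsilon$,*
$$
\sup_{u\in J}|K_\omega(u)-K_\Omega(u)|\le C\varepsilon\log(1+1/\varepsilon).
$$
*Moreover, $\mu_\omega\to\mu_\Omega$ weakly as $\varepsilon\to0$.*

**Proof.** Let $\zeta=u+i\eta$ with $\eta>0$. Integrating by parts in (1) gives
$$
\frac{G_\omega(\zeta)}{G_\Omega(\zeta)}=\exp\Big(\frac12\int\frac{\omega(x)-\Omega(x)}{(\zeta-x)^2}\,dx\Big).
$$
The exponent has modulus at most $\pi\varepsilon/(2\eta)$. So the Cauchy transforms converge as $\varepsilon\to0$, which gives weak convergence. Since $e^{\pi/2}<5$, convexity of the exponential also gives
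$$
|G_\omega(\zeta)-G_\Omega(\zeta)|\le\frac{4\varepsilon}{\eta}\,|G_\Omega(\zeta)|\qquad(\eta\ge\varepsilon). \tag{12}
$$

For real $s$, we have $\int_\varepsilon^\infty\frac{s\,d\eta}{s^2+\eta^2}=\arctan(s/\varepsilon)$. Hence
$$
\Big|\mathbf 1_{s\ge0}-\frac12-\frac1\pi\int_\varepsilon^\infty\frac{s\,d\eta}{s^2+\eta^2}\Big|
\le\min\Big(\frac12,\frac{\varepsilon}{\pi|s|}\Big)\le\frac{\varepsilon}{|s|+\varepsilon}\le\varepsilon\int_\varepsilon^\infty\frac{d\eta}{s^2+\eta^2}.
$$
Put $s=u-x$ and integrate against $\mu_\omega(dx)$:
$$
\Big|K_\omega(u)-\frac12-\frac1\pi\int_\varepsilon^\infty\operatorname{Re}G_\omega(u+i\eta)\,d\eta\Big|\le\varepsilon\int_\varepsilon^\infty|G_\omega(u+i\eta)|\,\frac{d\eta}\eta.
$$
The same holds for $\Omega$. Subtracting, and using (12) and $4/\pi+5+1<8$, we get
$$
|K_\omega(u)-K_\Omega(u)|\le8\varepsilon\int_\varepsilon^\infty|G_\Omega(u+i\eta)|\,\frac{d\eta}{\eta}.
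$$

It now suffices to show $|G_\Omega(u+i\eta)|\le C/(1+\eta)$ for $u\in J$. For $\eta\ge1$ this follows from $|G_\Omega|\le1/\eta$. For $\eta\le1$, take arguments in (1):
$$
\arg G_\Omega(u+i\eta)=-\frac\pi2+\frac12\int\frac{\eta}{(u-x)^2+\eta^2}\,\Omega'(x)\,dx.
$$
The kernel has total mass $\pi$, and its mass on $[a,b]$ is bounded below uniformly for $u\in J$ and $\eta\le1$. We have $|\Omega'|\le1$ on $\mathbb R$ and $|\Omega'|\le\kappa<1$ on $[a,b]$. So the argument stays in a compact subinterval of $(-\pi,0)$, which means that $|G_\Omega|\le C|\operatorname{Im}G_\Omega|$. Finally, $|\operatorname{Im}G_\Omega|\le\pi\max f+1/\operatorname{dist}(J,\{a,b\})$ by (ii). ∎

## 4. Proof of Theorem 1

Every subsequence has a further subsequence along which (i) holds almost surely. By conditioning on the diagrams and using bounded convergence, we may therefore assume that they are deterministic.

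Choose $J=[u_0-2\ell,u_0+2\ell]\subset(a,b)$. Apply Lemma 4 with $\varepsilon=\max(\|\omega_n-\Omega\|_\infty,1/n)$. It shows that $\mu_n\to\mu_\Omega$ weakly, and that
$$
\sup_J|K_n-K_\Omega|\le\delta_n\quad\text{for some }\ 0<\delta_n=o(n^{-1/4}). \tag{13}
$$
With $C_0=\max(2\max f+2,\,1/\ell)$, it follows that
$$
\mu_n([u-r,u+r])\le C_0r\qquad\text{whenever }|u-u_0|\le\ell\text{ and }r\ge\delta_n. \tag{14}
$$

Fix $q\in\mathbb R$ and put $p_n=u_0+qn^{-1/4}$. We find a point near $p_n$ at which such a bound holds for all $r>0$. Recall the Hardy–Littlewood maximal inequality: for a finite measure $\nu$, the set of $u$ such that $\nu([u-r,u+r])>Ar$ for some $r>0$ has Lebesgue measure at most $6\nu(\mathbb R)/A$.

Take $A=12C_0$, and let $\nu$ be the restriction of $\mu_n$ to $[p_n-2\delta_n,p_n+2\delta_n]$. For large $n$, (14) gives $\nu(\mathbb R)\le2C_0\delta_n$, so the exceptional set has measure at most $\delta_n$. Choose $u_n\in[p_n-\delta_n,p_n+\delta_n]$ outside this set and outside $n^{-1/2}\mathbb Z$. This choice handles $r<\delta_n$, and (14) handles larger $r$. Thus
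$$
\mu_n([u_n-r,u_n+r])\le Ar\qquad\text{for all }r>0. \tag{15}
$$

We check the four limits in (11). The first two follow from (13) and $K_\Omega'(u_0)=f_0$.

For the third, let $X_n,Y_n$ be independent with law $\mu_n$. Then $\mathcal E_n(u_n)=\mathbb EW_n$, where
$$
W_n=\frac{\mathbf 1\{X_n\le u_n<Y_n\}}{|Y_n-X_n|+n^{-1/2}}.
$$
If $W_n>s$, both $X_n$ and $Y_n$ lie within $1/s$ of $u_n$. So (15) gives $\mathbb P(W_n>s)\le A^2/s^2$, and the $W_n$ are uniformly integrable. Since $\mu_n\to\mu_\Omega$ weakly and $\mu_\Omega(\{u_0\})=0$, they converge in law to $\mathbf 1\{X\le u_0<Y\}/(Y-X)$, where $X,Y$ are independent with law $\mu_\Omega$. Hence $\mathcal E_n(u_n)\to\mathcal E_0<\infty$. By (ii), $\mathcal E_0>0$ and $0<z_0<1$.

For the fourth, (15) gives
$$
g_n(u_n)\le\int_0^{\sqrt n}\mathbb P\big(|X_n-u_n|\le1/s\big)\,ds\le1+A\log\sqrt n=o(n^{1/4}).
$$
Corollary 3 now proves Theorem 1. ∎

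## 5. Two further results

### 5.1. Hypotheses on the transition measures

The following is [10, Theorem 5.1] with its third hypothesis removed. In our notation, that hypothesis says $n^{-1/8}g_n(\mathbf u_n)\to0$ in probability.

**Theorem 5.** *Let $u_0\in\mathbb R$, $0<z_0<1$ and $f_0,\mathcal E_0>0$ be constants. Let $Q$ be a standard Gaussian variable independent of the diagrams, and put $\mathbf u_n=u_0+n^{-1/4}Q$. If*
$$
n^{1/4}(K_n(\mathbf u_n)-z_0)\to f_0Q\qquad\text{and}\qquad\mathcal E_n(\mathbf u_n)\to\mathcal E_0
$$
*in probability, then (2) holds.*

**Proof.** Write $\tau=n^{-1/4}$. By passing to subsequences, conditioning, and using Fubini's theorem, we may assume that the diagrams are deterministic and that both limits hold at $u=u_0+q\tau$ for almost every $q$. By monotonicity, the first then holds for every $q$.

Fix $A>0$. Split $g_n(u)=g_n^{\rm near}(u)+g_n^{\rm far}(u)$ according to whether $|x-u|\le A\tau$. If $x\le u<y$, with one point near and the other far, then $y-x$ is at most twice the distance from $u$ to the far point. Therefore
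$$
\mathcal E_n(u)\ge\tfrac12\,g_n^{\rm far}(u)\,\min\big\{\mu_n([u-A\tau,u]),\ \mu_n((u,u+A\tau])\big\}.
$$
The minimum is $(f_0A+o(1))\tau$. So for almost every $q$,
$$
\limsup_n\ \tau g_n^{\rm far}(u_0+q\tau)\le\frac{2\mathcal E_0}{f_0A}.
$$
For the near part, Fubini's theorem gives
$$
\int_{-A}^A\tau g_n^{\rm near}(u_0+q\tau)\,dq\le2\log(1+A/\tau)\,\mu_n([u_0-2A\tau,u_0+2A\tau])=O(\tau\log n).
$$
Since $A$ is arbitrary, $\tau g_n(u_0+q\tau)\to0$ in measure on bounded sets of $q$. Every subsequence thus has a further subsequence along which (11) holds for almost every $q$, with $u_n=u_0+q\tau$. Corollary 3 finishes the proof. ∎

### 5.2. Plancherel tableaux

Let $\phi$ be uniform on $[0,\pi]$. The Logan–Shepp–Vershik–Kerov curve can be written as $\Omega_*(u)=\mathbb E|2\cos\phi-u|$. Its transition measure is the semicircle law, with density $\sqrt{4-u^2}/(2\pi)$ on $[-2,2]$; see [8]. The next statement is [10, Conjecture 1.5].

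**Theorem 6.** *Let $T_n$ be the insertion tableau of $n$ independent uniform letters in $[0,1]$. Let $u_0\in[-2,2]$ and $z_0=K_{\Omega_*}(u_0)$. Let $(\mathsf x_n,\mathsf y_n)$ be the column and row of the box created by $T_n\leftarrow z_0$. Then*
$$
n^{-1/4}\big(\mathsf x_n-\mathsf y_n-\sqrt n\,u_0,\ \ \mathsf x_n+\mathsf y_n-\sqrt n\,\Omega_*(u_0)\big)\Longrightarrow\big(\xi,\ \Omega_*'(u_0)\,\xi\big),
$$
*where $\xi$ is a centered Gaussian variable with variance $\frac\pi3\sqrt{4-u_0^2}$.*

**Proof.** By the volume-preserving bijection of Section 2, started from the empty diagram, $T_n$ is uniform given its shape. To verify (i), we show that with probability tending to one,
$$
\|\omega_n-\Omega_*\|_\infty\le Cn^{-1/3}\log n. \tag{16}
$$
We use a standard determinantal argument; compare [2].

Let $\lambda$ be the shape obtained from a Poisson number of letters with mean $\theta^2$, where $\theta$ is large. Write $J_k=J_k(2\theta)$ for the Bessel functions. We use three known results.

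- The set $\{\lambda_i-i\}$ is a determinantal process on $\mathbb Z$ with kernel
$$
\mathsf J(x,y)=\sum_{s\ge1}J_{x+s}J_{y+s}=\theta\,\frac{J_xJ_{y+1}-J_{x+1}J_y}{x-y},
$$
where the last form is for $x\ne y$. The kernel is trace class on each half-line $[m,\infty)$ [4, Theorem 2, Proposition 2.9, Corollary 2.10].
- The number of points of a determinantal process with a Hermitian trace class kernel is distributed as a sum of independent Bernoulli variables [7].
- The identities $J_{-k}=(-1)^kJ_k$, $\sum_kJ_kJ_{k+l}=\mathbf 1_{l=0}$ and $\sum_kJ_k^2e^{iks}=J_0(4\theta\sin(s/2))$ hold [14], and $\sup_k|J_k|\le C\theta^{-1/3}$ [9].

For $m\in\mathbb Z$ we have $\omega_\lambda(m)=m+2N_m$, where $N_m=\#\{i:\lambda_i-i\ge m\}$.

*The mean.* Let $X$ have the symmetric law $\mathbb P(X=k)=J_k^2$, and let $Y=2\theta\cos\phi$. Then $\mathbb EN_m=\mathbb E(X-m)_+$, so
$$
\mathbb E\,\omega_\lambda(m)=\mathbb E|X-m|,\qquad\text{while}\qquad\theta\,\Omega_*(m/\theta)=\mathbb E|Y-m|.
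$$
The characteristic functions of $X$ and $Y$ are $J_0(4\theta\sin(s/2))$ and $J_0(2\theta s)$. They differ by at most $\min(2,\theta|s|^3)$, because $J_0(\cdot)$ is 1-Lipschitz. The formula $|x|=\frac2\pi\int_0^\infty(1-\cos xs)s^{-2}ds$ gives, uniformly in $m$,
$$
|\mathbb E\,\omega_\lambda(m)-\theta\,\Omega_*(m/\theta)|\le\int_0^\infty\min(2,\theta s^3)\,\frac{ds}{s^2}=O(\theta^{1/3}).
$$

*The variance.* The orthogonality relation makes $\mathsf J$ an orthogonal projection. Hence $\operatorname{Var}N_m=\sum_{y<m\le x}\mathsf J(x,y)^2$. There are $j$ terms with $x-y=j$. Their sum is at most $C\theta^{2/3}/j$ by the uniform bound on $J_k$, and at most $4\theta^2/j^2$ because $\sum_kJ_k^2=1$. Splitting at $j=\theta^2$ gives $\operatorname{Var}N_m=O(\theta^{2/3}\log\theta)$.

*Uniform control.* Bernstein's inequality and a union bound show that, with probability tending to one,
$$
|\omega_\lambda(x)-\theta\,\Omega_*(x/\theta)|\le C\theta^{1/3}\log\theta \tag{17}
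$$
at all integers $|x|\le2\theta+1$. This extends to all real $x$ after increasing $C$. Indeed, both functions are 1-Lipschitz, the second equals $|x|$ for $|x|\ge2\theta$, and $\omega_\lambda(x)-|x|$ is nonnegative and nonincreasing as $x$ moves away from $0$.

Now take Poisson variables $P_\pm$, independent of the letters, with means $\theta_\pm^2$, where $\theta_\pm=\sqrt n\pm n^{1/6}$. With probability tending to one, $P_-\le n\le P_+$. In that case the shape after $n$ letters lies between the shapes after $P_-$ and $P_+$ letters. The function $\theta\,\Omega_*(x/\theta)=\mathbb E|2\theta\cos\phi-x|$ is 2-Lipschitz in $\theta$, so (17) implies (16).

*Conclusion.* Suppose $|u_0|<2$. Then (ii) and (iii) hold near $u_0$, so Theorem 1 applies. To compute $\mathcal E_0$, replace $1/(y-x)$ by $(y-x)/((y-x)^2+\eta^2)$. This kernel is antisymmetric, so its integral over $x,y\le u_0$ vanishes. The function $G_{\Omega_*}(\zeta)=(\zeta-\sqrt{\zeta^2-4})/2$ is bounded. Monotone and bounded convergence give
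$$
\mathcal E_0=-\lim_{\eta\downarrow0}\int_{-2}^{u_0}\operatorname{Re}G_{\Omega_*}(x+i\eta)\,d\mu_{\Omega_*}(x)
=-\int_{-2}^{u_0}\frac x2\,\frac{\sqrt{4-x^2}}{2\pi}\,dx=\frac{(4-u_0^2)^{3/2}}{12\pi},
$$
as also computed in [10]. Thus $\mathcal E_0/f_0^2=\frac\pi3\sqrt{4-u_0^2}$, which gives the first coordinate. Joint convergence follows from $\mathsf x_n+\mathsf y_n=\omega_{\lambda^{(n)}}(\mathsf x_n-\mathsf y_n)+2$, the bound (16), and differentiability of $\Omega_*$.

If $u_0=\pm2$, then $z_0\in\{0,1\}$, and the new box almost surely extends the first row or the first column. Each has length $2\sqrt n+O_{\mathbb P}(n^{1/6})$ by [1]. So the limit is zero, as claimed. ∎
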